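\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\def\QQ{\mathbb{Q}}\def\CC{\mathbb{C}}\def\ZZ{\mathbb{Z}}\def\PP{\mathbb{P}}
\def\LL{\mathbb{L}}\def\cV{\mathcal{V}}\def\cS{\mathcal{S}}\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}\def\fg{\mathfrak{g}}\def\fb{\mathfrak{b}}\def\fn{\mathfrak{n}}
\def\ft{\mathfrak{t}}\def\fs{\mathfrak{s}}\def\fz{\mathfrak{z}}\def\sT{\mathsf{T}}
\def\Ad{\mathrm{Ad}}\def\ad{\mathrm{ad}}\def\Li{\mathrm{Li}}\def\gr{\mathrm{gr}}
\def\tr{\mathrm{tr}}\def\e{\epsilon}

\begin{document}

\title[Arithmetic of degenerating rigid VHS]{Arithmetic of degenerating rigid VHS:\\
Gamma products and mixed Tate limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

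\begin{abstract}
We prove the conjecture of Green, Griffiths and Kerr on the arithmetic of limiting
mixed Hodge structures for rigid variations with simple monodromy group, at points of
regular unipotent monodromy. This covers every rigid principal variation at a point of
maximal unipotent monodromy. For the middle convolution families studied by da Silva,
Kerr and Pearlstein, we compute the limit in closed form in every dimension. The case
of dimension six settles their conjecture on the $G_2$ variation.
\end{abstract}
\maketitle

\section{Introduction}

A rigid local system is determined up to finitely many choices by its local
monodromies, so one may hope to compute the periods of its limiting mixed Hodge
structures (LMHS). Green, Griffiths and Kerr \cite{GGK} predict which numbers should
come out. For a semistable degeneration over a number field $k$, they conjecture that
the LMHS is motivic over $k$, and that every extension of Tate structures occurring in
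it is the regulator of an element of $K_{2m-1}(k)$. Over $\QQ$, this allows only
rational multiples of logarithms of rational numbers and of the values $\zeta(m)$.

For hypergeometric variations the limit can be read off from a quotient of Gamma
functions \cite{GM,BV,Ke}. Da Silva, Kerr and Pearlstein \cite{dSKP} went outside this
class, to a sequence of variations of Hodge structure (VHS) $\cV_d$ obtained by middle
convolution. These are \emph{principal}: they have weight $d$ and Hodge numbers
$(1,\ldots,1)$. Their main theorem computes the LMHS of $\cV_3$, whose extension class
is $-48\zeta(3)$. For $\cV_6$, the $G_2$ variation of Dettweiler and Reiter \cite{DR},
they obtained the leading terms and conjectured the shape of the rest.

Our first result (Theorem \ref{thm:Vd}) is a formula valid for all $d$. Write
$\ell(s)=\frac{\log s}{2\pi i}$, and $[x^d]$ for the coefficient of $x^d$. The
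normalized limiting period of $\cV_d$, which determines the whole LMHS, is
\[
(-2)^d\,[x^d]\exp\Big(x\,\ell(s)+\sum_{m\ge2}
\frac{(2^m-2)(2^m-2-d)}{m}\,\frac{\zeta(m)}{(2\pi i)^m}\,x^m\Big).
\]
For $d=6$ the $\zeta(3)$ term drops out, and the coefficient of $\ell(s)$ is
$9216\,\zeta(5)/(2\pi i)^5$. This proves \cite[Conj.~5.7]{dSKP}, with a correction to
the rational coefficients that is explained in \S3.3.

Our second and main result (Theorem \ref{thm:main}) shows that the arithmetic nature
of the answer follows from rigidity. Let $\cV$ be a $G$-rigid variation, where $G$ is
its absolutely simple monodromy group, and suppose that the monodromy at $0$ is regular
unipotent. Under the hypotheses made precise in \S2, \emph{the LMHS at $0$ is the
realization of a mixed Tate motive over the splitting field of $G$}, and its Tate
subquotients satisfy the conjecture. The splitting field is $\QQ$ for all principal
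variations, and whenever $G$ has type $A_1$, $B_r$, $C_r$, $G_2$, $F_4$, $E_7$ or $E_8$.

The proof uses no integral representation. We show that a rigid variation is an oper
without accessory parameters, and let its exponents at $0$ vary (\S4). The monodromy of
the resulting family is algebraic up to conjugation by a meromorphic function $\Phi$
with values in a maximal torus. Stability of the Hodge bundles determines the divisor
of $\Phi$, which forces $\Phi$ to be a Galois-invariant product of Gamma functions with
arguments in $(0,1]$ at the origin (\S5). Its Taylor coefficients give the extension
classes.

The closest earlier result of this kind is Oshima's \cite{Os}. For $GL_n$-rigid
equations he expresses the connection coefficients between exponents of multiplicity
one as Gamma products, and this suggested the shape of our formulas. Varying an
exponent in order to compute a LMHS is the Frobenius method, as used in
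\cite{GM,BV,Ke}. Asakura and Matsubara-Heo \cite{AM} express the limiting periods of
generic degenerations of hypersurfaces through logarithms, Gamma values and Dirichlet
$L$-values. Rigid $G$-local systems are known to be motivic \cite{Fa}, and limit
motives have been constructed (see \cite{Sh} and its references). These two results do
not show that the limit is a mixed Tate motive, and we use neither.

We do not prove the conjecture of \cite{GGK} for non-rigid degenerations, or at points
whose monodromy is not regular. As in \cite{dSKP}, coefficients are rational
throughout. For general $G$ we characterize the exponents of the Gamma factors but give
no closed formula for them.

\section{Rigid local systems and limiting mixed Hodge structures}

Let $\cS=\PP^1\setminus\{0,1,\infty\}$, with coordinate $t$ and standard loops
$\gamma_0,\gamma_1,\gamma_\infty$ generating $\pi_1=\pi_1(\cS)$. Let $\cV$ be a
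polarized $\QQ$-VHS of weight $n$ on $\cS$, with fiber $V$ and quasi-unipotent local
monodromies. We make three assumptions.
\begin{itemize}
\item[(H1)] The identity component of the Zariski closure of the monodromy is
absolutely simple and acts absolutely irreducibly on $V$, and the monodromy acts on its
Lie algebra $\fg$ by inner automorphisms.
\item[(H2)] The monodromy at $0$ is $e^N$, with $N\in\fg$ a regular nilpotent.
\item[(H3)] The variation is \emph{rigid}: $H^1(\PP^1,\jmath_*\fg)=0$, where
$\jmath:\cS\hookrightarrow\PP^1$.
\end{itemize}
Let $G$ be the adjoint group, $r$ its rank, and $\rho_0:\pi_1\to G(\QQ)$ the Zariski
dense monodromy representation. Let $C_x$ be the conjugacy class of $\rho_0(\gamma_x)$.
Since $\jmath_*\fg$ has no $H^0$ or $H^2$, (H3) amounts to
\begin{equation}\label{e:dim}
\dim C_1+\dim C_\infty=\dim G+r.
\end{equation}
Rigidity in $GL(V)$ implies (H3), because $\fg$ is a summand of $\mathrm{End}(V)$. The
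restriction to three punctures loses nothing (Remark \ref{rem:three}).

Choose a semisimple $h\in\fg(\QQ)$ with $[h,N]=-N$, and write $\fg=\bigoplus\fg_m$ for
its eigenspaces. Then $\ft=\fg_0$ is the Lie algebra of a maximal torus $\sT$, and
$\fb=\fg_{\ge0}$ is a Borel subalgebra with nilradical $\fn$. We write $X^*$ and $X_*$
for the characters and cocharacters of $\sT$, and $k\subset\CC$ for its splitting
field. The Galois group acts by diagram automorphisms, so $k=\QQ$ if there are none.

Let $I_1,\ldots,I_r$ be basic invariant polynomials on $\fg$, defined over $\QQ$, of
degrees $m_j+1$. Their gradients $\nabla I_j(X)$ form a basis of the centralizer of any
regular $X$ \cite{Kos}. We arrange that $\nabla I_1(X)=X$; thus $m_1=1$, and $m_j\ge2$
for $j\ge2$. The elements $X_j=\nabla I_j(N)\in\fg_{-m_j}$ span the abelian
centralizer $\fz$ of $N$.

Let $(V,W,F_{lim})$ be the LMHS at $0$ for the coordinate $t$ \cite{Sc}, so that the
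nilpotent orbit is $e^{-\ell(t)N}F_{lim}$. Let $F_h$ be the decreasing filtration of
$V$ by the eigenvalues of $h+\frac n2$.

\begin{lem}\label{lem:HT}
The LMHS is Hodge--Tate, and $F_{lim}=\exp(\sum_j\xi_jX_j)F_h$ for unique
$\xi_j\in\CC$.
\end{lem}
\begin{proof}
Let $p,q$ be the commuting semisimple operators defining Deligne's bigrading. They
normalize $\fg$, which is a subvariation of $\mathrm{End}(\cV)$. By Schur's lemma and a
comparison of traces, they lie in $\fg_\CC+\frac n2$. Since $[p,N]=[q,N]=-N$, they lie
in $h+\fz_\CC+\frac n2$. So $p-q$ is semisimple and nilpotent, hence zero. Finally,
$\exp\fz_\CC$ acts simply transitively on $h+\fz_\CC$, and meets the stabilizer of
$F_h$ trivially.
\end{proof}

The extension classes of the LMHS are the $\xi_j$ modulo $\QQ$. Let $R_m(k)\subset\CC$
be the space of $\xi$ such that $(2\pi i)^m\xi\in\CC/\QQ(m)$ is the regulator of an
element of $H^1_M(k,\QQ(m))=K_{2m-1}(k)_\QQ$. Thus
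\[
R_1(\QQ)=\QQ+\textstyle\sum_p\QQ\,\ell(p),\qquad
R_m(\QQ)=\QQ+\QQ\,\zeta(m)/(2\pi i)^m\quad(m\ge2),
\]
where $p$ runs over the primes. Beilinson's cyclotomic elements form a
Galois-compatible family with regulators $\Li_m(\omega)$, for $\omega$ a root of unity
\cite{HW}. Taking traces gives
\begin{equation}\label{e:cyc}
(2\pi i)^{-m}\sum_{\omega\in O}\Li_m(\omega)\in R_m(k)\qquad(m\ge2)
\end{equation}
for every $\mathrm{Gal}(\bar k/k)$-orbit $O$ of roots of unity.

\begin{thm}\label{thm:main}
Assume (H1)--(H3). Then:
\begin{itemize}
\item[(i)] $\xi_j\in R_{m_j}(k)$ for every $j$;
\item[(ii)] the LMHS is the Hodge realization of a mixed Tate motive over $k$;
\item[(iii)] every subquotient of the LMHS which is an extension of $\QQ(-p-m)$ by
$\QQ(-p)$ has its class in the image of $H^1_M(k,\QQ(m))$.
\end{itemize}
\end{thm}

Part (i) is proved in \S\S4--5.

\begin{proof}[Proof of (ii) and (iii), given (i)]
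Mixed Tate motives over $k$ are the graded representations of a pro-unipotent group
$\mathcal U$, whose additive characters of degree $m$ are the elements of
$K_{2m-1}(k)_\QQ$ \cite{DG}. The Hodge realization moves the split filtration by a
point of $\mathcal U(\CC)$, at which these characters take the values of the
normalized regulator modulo $\QQ$. Choose characters $e_j$ with regulators $\xi_j$,
and let $\mathcal U$ act on $V$ through $\exp(\sum e_jX_j)$. This gives (ii).

For (iii), change $h$ by an element of $\fz(\QQ)$ and change the basis $X_j$ within
each degree. We may then assume that the nonzero $\xi_j$ of any given degree are
linearly independent in $\CC/\QQ$. A sub-MHS is a rational subspace stable under
$h+\sum m_j\xi_jX_j$. It is therefore stable under $\phi(1)h+\sum m_j\phi(\xi_j)X_j$
for every $\QQ$-linear map $\phi:\CC\to\QQ$. Brackets of these elements separate the
degrees, so it is stable under $h$ and under each $X_j$ with $\xi_j\ne0$. These
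operators thus act on any subquotient. On one of rank two, the extension class is a
rational combination of the $\xi_j$ with $m_j=m$.
\end{proof}

\begin{cor}\label{cor:principal}
Let $\cV$ be a rigid principal VHS on $\cS$ of rank at least two, with maximal
unipotent monodromy at $0$. Then the LMHS at $0$ is the realization of a mixed Tate
motive over $\QQ$. Its extension classes are rational multiples of $\log a$, for some
$a\in\QQ_{>0}$, and of $\zeta(3),\zeta(5),\ldots$.
\end{cor}
\begin{proof}
The connected monodromy group is semisimple, preserves a polarization, and contains a
unipotent element with a single Jordan block. By Dynkin's classification
\cite[Thm.~11.6]{Ka1}, it is the image of $SL_2$, a symplectic group, an odd orthogonal
group or $G_2$, and $N$ is regular. These groups have no outer automorphisms, and their
exponents $m_j$ are odd.
\end{proof}

Only $G$-rigidity is needed here, so the corollary reaches variations outside Katz's
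algorithm, such as symplectically rigid ones \cite{BR}. For $G=E_8$ (cf.\ the rigid
local system of \cite{Yu}), the theorem says that the seven higher classes are rational
multiples of $\zeta(7),\zeta(11),\zeta(13),\zeta(17),\zeta(19),\zeta(23),\zeta(29)$.

\section{Principal variations from middle convolutions}

This section does not depend on Theorem \ref{thm:main}.

\subsection{The variations}
Put $g_d(x)=x^{-1/2}$ for $d$ odd and $g_d(x)=(x-1)^{-1/2}$ for $d$ even. For $y>1$,
define
\begin{equation}\label{e:ud}
u_0(y)=(y-1)^{-1/2},\qquad u_d(y)=\int_1^y\frac{g_d(x)\,u_{d-1}(x)}{\sqrt{y-x}}\,dx .
\end{equation}
With $t=1/y$, the period studied in \cite[\S5.2]{dSKP} is
\[
\Pi_d(t)=\int_{\tau_t}\omega_t=\frac{2^d}{(2\pi i)^d}\,y^{1/2}u_d(y).
\]
Here $\omega_t=\frac{2^{d-1}}{(2\pi i)^d}\frac{dx_1\cdots dx_d}{w}$ is a form on the
double cover $w^2=f_d(x_1,\ldots,x_d,t)$, and $\tau_t$ is the two-sheeted cycle over
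$1\le x_1\le\cdots\le x_d\le y$. We choose signs so that the integrand is positive. The
Hodge-theoretic meaning of $\Pi_d$ is discussed there for small $d$, so we first check
it in general.

Let $\LL_0$ be the rank one $\QQ$-local system of $u_0$. Let $\LL_d$ be the middle
convolution with stalk
\[
\LL_{d,y}=H^1\big(\PP^1_x,\,\jmath_*(\LL_{d-1}\otimes g_d\otimes(y-x)^{-1/2})\big),
\]
where a square root stands for its rank one local system. It underlies a polarized VHS
of weight $d$, with Hodge types in $[0,d]$ \cite{Zu}. The variation $\cV_d$ is
$\LL_d\otimes y^{1/2}$, viewed in the coordinate $t$.

Write $U(j)$ for a unipotent Jordan block. Katz's rules \cite[\S3.3]{Ka2} for this
convolution are as follows. At a finite point, $U(j)$ becomes $-U(j-1)$, $-U(j)$
becomes $U(j+1)$, and trivial blocks are added. At infinity, $U(j)$ becomes $-U(j+1)$.
When the input is unipotent at infinity, the new rank is
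$\mathrm{rk}(T_0-1)+\mathrm{rk}(T_1-1)$, where $T_0,T_1$ are its monodromies at $0,1$.
By induction, $\LL_d$ is irreducible of rank $d+1$, with monodromy $-U(d+1)$ at
$y=\infty$, and at the other points:
\[
\begin{array}{|l|l|l|}\hline
d&\text{at }y=0&\text{at }y=1\\ \hline\hline
4e&(-\mathbf1)^{2e}\oplus\mathbf1^{2e+1}&-U(1)\oplus U(2)^{2e}\\
4e+1&U(2)^{2e+1}&U(2)\oplus(-\mathbf1)^{2e}\oplus\mathbf1^{2e}\\
4e+2&(-\mathbf1)^{2e+1}\oplus\mathbf1^{2e+2}&U(3)\oplus U(2)^{2e}\\
4e+3&U(2)^{2e+2}&-U(2)\oplus(-\mathbf1)^{2e}\oplus\mathbf1^{2e+2}\\ \hline
\end{array}
\]
In particular $\cV_d$ has maximal unipotent monodromy at $t=0$.

\begin{lem}\label{lem:period}
Up to a constant factor, $\Pi_d$ is the period of a section of $F^d\cV_d$ against a
rational flat section $\tau$ of $\cV_d^\vee$. As $t\to0$,
\[
\Pi_d(t)=\Pi_d^{nilp}(t)+O(t\log^dt),
\]
where $\Pi_d^{nilp}$ is a polynomial in $\ell(t)$.
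\end{lem}
\begin{proof}
The integrand of \eqref{e:ud} is inductively a holomorphic form with values in
$F^{d-1}$. Its squared $L^2$-norm is a constant times
\[
H_d(y)=\int_\CC H_{d-1}(x)\,|g_d(x)|^2\,|y-x|^{-1}\,d\mathrm{Area}(x),
\qquad H_0(x)=|x-1|^{-1}.
\]
For $d\ge1$ and any $\delta>0$, induction shows that $H_d(y)$ is finite, is
$O(|y-c|^{-\delta})$ at $c=0,1$, and is $O(|y|^{-1+\delta})$ at infinity. So the form
defines a section of $F^d$ \cite{Zu}. Flat sections have Hodge norm of logarithmic
growth, so the squares of the periods obey the same bounds. This gives the expansion at
$t=0$.

The cycle is $\tau_d=[1,y]\otimes\tau_{d-1}$. Suppose $\tau_{d-1}$ lies in the image of
$T_1-1$, for the system twisted by $g_d$. Adding small circles at the endpoints then
turns $\tau_d$ into a compact rational cycle, and the bounds above show that the
circles contribute nothing in the limit. The map $\tau\mapsto[1,y]\otimes\tau$ is the
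vanishing cycle isomorphism underlying Katz's rule at $1$: it identifies the old and
new images of $T_1-1$, and carries $-T_1$ to $T_1$. Inductively, therefore, $\tau_d$
spans the eigenline of the first Jordan block in the last column of the table. In all
four cases that line lies in the image of $T_1-1$ after twisting by $g_{d+1}$, so the
induction continues.
\end{proof}

\subsection{A hypergeometric transform}
The Mellin transform does not diagonalize the recursion \eqref{e:ud}, because of the
factors $(x-1)^{-1/2}$. We replace the powers of $x$ by two Jacobi functions of the
second kind, whose fractional integrals are classical (cf.\ \cite{Koo}). For
$\sigma>0$ and $F={}_2F_1$, put
\[
\varphi_d(x)=x^{-\sigma-\frac12}\cdot
\begin{cases}
F(\sigma+\frac12,\sigma+\frac12;2\sigma+\frac12;\frac1x),&d\text{ odd},\\[2pt]
F(\sigma,\sigma+\frac12;2\sigma+\frac12;\frac1x),&d\text{ even},
\end{cases}
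\]
and $b(\sigma)=\Gamma(\sigma)\Gamma(\frac12)/\Gamma(\sigma+\frac12)$.

\begin{prop}\label{prop:transform}
For all $d\ge0$,
\begin{equation}\label{e:transform}
\int_1^\infty u_d(x)\varphi_d(x)\,dx
=b(\sigma)^{d+1}\,\frac{\Gamma(2\sigma+\frac12)\Gamma(\frac12)}{\Gamma(\sigma+\frac12)^2}.
\end{equation}
\end{prop}
\begin{proof}
Let $J\varphi(x)=\int_x^\infty\varphi(y)(y-x)^{-1/2}dy$. Then
\[
J\big(x^{-\sigma-j-\frac12}\big)=b(\sigma)\frac{(\sigma)_j}{(\sigma+\frac12)_j}\,x^{-\sigma-j}.
\]
So $J$ replaces an upper parameter $\sigma+\frac12$ by $\sigma$. For $d$ odd this gives
$J\varphi_d=b(\sigma)x^{1/2}\varphi_{d-1}$. For $d$ even, Euler's transformation gives
\[
J\varphi_d=b(\sigma)\,x^{-\sigma}F(\sigma,\sigma;2\sigma+\tfrac12;\tfrac1x)
=b(\sigma)(x-1)^{1/2}\varphi_{d-1}.
\]
In both cases $g_d\,J\varphi_d=b(\sigma)\varphi_{d-1}$. All terms are positive, so
Tonelli's theorem yields
\[
\int u_d\varphi_d=\int u_{d-1}\,g_d\,J\varphi_d=b(\sigma)\int u_{d-1}\varphi_{d-1}.
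\]
Finally $\int u_0\varphi_0=J\varphi_0(1)=b(\sigma)F(\sigma,\sigma;2\sigma+\frac12;1)$,
which Gauss's formula evaluates.
\end{proof}

\subsection{Computing the LMHS of $\cV_d$}
Set
\[
c_{d,m}=\frac{(2^m-2)(2^m-2-d)}{m}\,\frac{\zeta(m)}{(2\pi i)^m},\qquad
\tilde\Pi_d^{nilp}(s)=\Pi_d^{nilp}(4^{d+1}s).
\]

\begin{thm}\label{thm:Vd}
For every $d\ge1$,
\begin{equation}\label{e:Pid}
\tilde\Pi_d^{nilp}(s)=(-2)^d\,[x^d]\exp\Big(x\,\ell(s)+\sum_{m\ge2}c_{d,m}x^m\Big).
\end{equation}
The variation $\cV_d$ is principal. In the coordinate $s=t/4^{d+1}$, its limiting Hodge
filtration is
\[
F^{d-j}_{lim}=\langle\omega,N\omega,\ldots,N^j\omega\rangle,\qquad
\omega=\exp\Big(\sum_{m=2}^dc_{d,m}(-N)^m\Big)v,
\]
where $v$ is a rational cyclic vector for $N$.
\end{thm}
\begin{proof}
By Lemma \ref{lem:period}, $u_d(x)=x^{-1/2}\big(p(\log x)+O(x^{-1}\log^dx)\big)$ at
infinity, for some polynomial $p$. Uniformly for $|\sigma|<\frac18$, the $j$-th
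coefficients of our two hypergeometric series are $O(j^{-1/2})$. So $\varphi_d$ is
$O((x-1)^{-1/2})$ at $1$, and is $x^{-\sigma-1/2}(1+O(1/x))$ at infinity. Hence the
left side of \eqref{e:transform} differs from
$\int_1^\infty x^{-\sigma-1}p(\log x)\,dx$ by a function holomorphic at $\sigma=0$.
Comparing polar parts,
\[
p(L)=\operatorname*{Res}_{\sigma=0}\;e^{\sigma L}\,b(\sigma)^{d+1}\,
\frac{\Gamma(2\sigma+\frac12)\Gamma(\frac12)}{\Gamma(\sigma+\frac12)^2}.
\]
The Taylor series of $\log\Gamma$ at $1$ and at $\frac12$ give
\begin{align*}
\log(\sigma b(\sigma))&=\sigma\log4-\sum_{m\ge2}(2^m-2)\,\zeta(m)\frac{(-\sigma)^m}{m},\\
\log\frac{\Gamma(2\sigma+\frac12)\Gamma(\frac12)}{\Gamma(\sigma+\frac12)^2}
&=\sum_{m\ge2}(2^m-2)(2^m-1)\,\zeta(m)\frac{(-\sigma)^m}{m}.
\end{align*}
Substituting $L=-\log t$ and $x=-2\pi i\sigma$ proves \eqref{e:Pid}.

The polynomial \eqref{e:Pid} is $\langle\tau,e^{-\ell(s)N}\omega_{lim}\rangle$ for some
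$\omega_{lim}\in F^d_{lim}$, and it has degree exactly $d$. So the functionals
$\tau\circ N^j$ ($0\le j\le d$) are independent, and $N^d\omega_{lim}\ne0$. It follows
that the Hodge numbers are all $1$, and that the vectors $N^j\omega_{lim}$ span the
Hodge filtration as stated. Define $v$ by $\langle\tau,(-N)^jv\rangle=\delta_{jd}$.
Then \eqref{e:Pid} says that $\omega_{lim}$ is a multiple of $\omega$.
\end{proof}

\begin{cor}\label{cor:36}
Writing $\ell=\ell(s)$, we have
\begin{align*}
\tilde\Pi_3^{nilp}&=-\tfrac43\ell^3-\tfrac13\ell-48\,\frac{\zeta(3)}{(2\pi i)^3},\\
\tilde\Pi_6^{nilp}&=\tfrac4{45}\ell^6+\tfrac49\ell^4+\tfrac{16}{15}\ell^2
+9216\,\frac{\zeta(5)}{(2\pi i)^5}\,\ell-\tfrac{16}{45}.
\end{align*}
\end{cor}
\begin{proof}
For $d=3$ we have $c_{3,2}=\frac1{24}$ and $c_{3,3}=6\zeta(3)/(2\pi i)^3$. For $d=6$,
the values of $c_{6,2},\ldots,c_{6,6}$ are $\frac16$, $0$, $\frac7{360}$,
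$144\zeta(5)/(2\pi i)^5$ and $-\frac{31}{3240}$.
\end{proof}

The rational coefficients differ from those of \cite{dSKP}, where the coefficient of
$\ell$ for $d=3$ is $-\frac23$ and that of $\ell^4$ for $d=6$ is $\frac59$. The
quantity computed there is the mean of $\Pi_d$ over the circle $|t|=\e$,
$|\arg t|<\pi$, which is identified with $\Pi_d^{nilp}(\e)$ in \cite[(5.3)]{dSKP}. But
the mean of $\ell(t)^j$ is $\int_{-1/2}^{1/2}(\ell(\e)+a)^j\,da$. So averaging
multiplies the generating function in \eqref{e:Pid} by $\sinh(x/2)/(x/2)$, which
changes only torsion classes. After averaging, our formula for $d=3$ is exactly
\cite[Thm.~5.6]{dSKP}, and our formula for $d=6$ becomes
\[
\tfrac4{45}\ell^6+\tfrac59\ell^4+\tfrac{47}{36}\ell^2
+9216\,\frac{\zeta(5)}{(2\pi i)^5}\,\ell-\tfrac{263}{1008}.
\]
This is the expression conjectured in \cite[Conj.~5.7]{dSKP}, with its three unknown
constants determined.

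\begin{rem}
For odd $m$ with $3\le m\le d$, the class $c_{d,m}$ is torsion exactly when $d=2^m-2$.
The case $(d,m)=(6,3)$ is the vanishing forced by $G_2$. For $d\ge3$ and $d\ne6$, the
nonzero $\zeta(3)$ class excludes $SL_2$ by Lemma \ref{lem:HT}, so the connected
monodromy group is $Sp_{d+1}$ or $SO_{d+1}$. Thus the $\zeta(5)$ class of $\cV_{30}$
vanishes even though its group is all of $SO_{31}$.
\end{rem}

\section{Opers from rigid variations}

We return to the setting of Theorem \ref{thm:main}, and work with the weight zero
variation $\fg$. Write $N=\sum N_i$ with $N_i\in\fg_{-\alpha_i}$, where the $\alpha_i$
are the simple roots. The $N_i$ define a pinning, hence a split $\QQ$-form of $G$. We
say \emph{split-rational} when we refer to this form instead of the given one.

\subsection{Local types}
In a coordinate $z$, a $\fg$-valued function $A$ stands for the equation
$z\,dY/dz=AY$, with $Y$ taking values in $G$. At the three punctures we use $z=t$,
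$t-1$ and $1/t$. An \emph{oper} \cite{BD} is a $G$-connection with a Borel reduction,
whose matrix lies in $N+\fb$ in suitable frames. These frames are unique up to
$\exp\fn$. We consider algebraic opers on $\cS$, and germs meromorphic at a puncture.

Two opers \emph{agree below $m$} if they have matrices $A,A'$ that are congruent modulo
$\fg_{\ge m}$. Put $\fs_m=\fg_m/[N,\fg_{m+1}]$. Their \emph{difference} is then the
class of $(A-A')(dz/z)^{m+1}$ in $\fs_m\otimes\Omega^{\otimes(m+1)}$. Since $\ad N$ is
injective on $\fn$, the difference is independent of choices. It vanishes exactly when
the opers agree below $m+1$. Any two opers agree below $1$, because $\fs_0=0$.

Let $\kappa\in X_*\otimes\QQ$ be dominant. Consider convergent series in terms $z^jX$
with $j\in\ZZ$ and $X\in\fg_\beta$, where $\beta$ is a positive root or $0$. Let
$\fb_\kappa$ consist of the series with $j>\beta(\kappa)$, and $\fn_\kappa$ of those
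with $\beta\ne0$ and $j\ge\beta(\kappa)$. An oper has \emph{type $\kappa$} if it has a
matrix in $N+\kappa+\fb_\kappa$. The substitution $Y=z^\kappa Y'$ turns such a matrix
into
\begin{equation}\label{e:canon}
\sum_iz^{\alpha_i(\kappa)}N_i+(\text{terms in $\fb$ with positive powers of }z).
\end{equation}
On a ramified cover, this is a frame of the canonical extension. The local monodromy
is conjugate to $\exp2\pi i(\kappa+\sum_{\alpha_i(\kappa)=0}N_i)$, so its class depends
only on $\kappa$.

\begin{lem}\label{lem:oper}
The variation $\fg$, with its Hodge filtration, is an oper on $\cS$. It has some type
$\kappa_x$ at each puncture $x$, with $\kappa_0=0$. Moreover:
\begin{itemize}
\item[(i)] If $X$ is a meromorphic germ with values in $\fg_{m+1}$, $m\ge0$, and
$[N,X]\in\fb_{\kappa_x}$, then $X\in\fn_{\kappa_x}$.
\item[(ii)] For $m\ge1$, let $\cC_m$ be the extension of
$\fs_m\otimes\Omega_\cS^{\otimes(m+1)}$ to $\PP^1$ whose stalk at $x$ is the image of
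$(\fb_{\kappa_x}\cap\fg_m)(dz/z)^{m+1}$. Then $H^0(\cC_m)=H^1(\cC_m)=0$.
\end{itemize}
\end{lem}
\begin{proof}
By Lemma \ref{lem:HT} the Hodge filtration is conjugate to $\fg_{\ge\bullet}$, so it
defines a Borel reduction. By Griffiths transversality the matrices lie in
$\fg_{\ge-1}$. No component along an $N_i$ is identically zero, since all of them occur
in the residue at $0$.

Choose a Galois cover $C\to\PP^1$ with group $\Delta$, \'etale over $\cS$, on which the
local monodromies become unipotent. Let $\mathcal G$ be the canonical extension on $C$,
and $(E,\theta)$ its graded Higgs bundle. At a point above $x$, choose a frame of the
fiber in which the Hodge grading of Deligne's bigrading is $h$. The residue then lies
in $\fg_{-1}$, and the inertia group acts through $\sT$. Extend this equivariantly to a
local frame adapted to $F$. Rescale it by a $\sT$-valued function of $z$, so that the
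components along the $N_i$ become powers of $z$. The matrix now has the form
\eqref{e:canon}, which defines $\kappa_x$. At $0$ the residue is regular, so
$\kappa_0=0$.

By Zucker \cite{Zu}, the cohomology of $\jmath_*\fg$ on $C$ is computed by the complex
\[
\{X\in\mathcal G:\nabla X\text{ has no pole}\}\longrightarrow\mathcal G\otimes\Omega^1_C,
\]
and its Hodge spectral sequence degenerates at $E_1$. (His $L^2$ complex contains this
one. The quotient at a puncture with monodromy logarithm $N_x$ is the filtered
isomorphism $W_0/\ker N_x\to W_{-2}$.) As $N_x$ is strict for $F$, the graded pieces
are
\[
\theta:\{X\in E^{m+1}:\theta X\text{ has no pole}\}\longrightarrow E^m\otimes\Omega^1_C .
\]
Take $\Delta$-invariant direct images on $\PP^1$. By (H3), the resulting complexes have
no hypercohomology. For $m\ge-1$ the map is injective. Its cokernel therefore has
$H^0=H^1=0$, and in particular has no torsion.

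For $m=-1$ the cokernel is a torsion sheaf, hence zero. So the components along the
$N_i$ vanish nowhere on $\cS$, and we have an oper. For $m\ge0$, the map at $x$ is
\[
\ad N:\{X\in\fn_{\kappa_x}\cap\fg_{m+1}:[N,X]\in\fb_{\kappa_x}\}
\longrightarrow\fb_{\kappa_x}\cap\fg_m .
\]
The absence of torsion gives (i), and identifies the cokernel with $\cC_m$.
\end{proof}

\begin{rem}\label{rem:three}
The same proof applies to a rigid variation on the complement of any finite subset of
$\PP^1$. The vanishing for $m=-1$ gives $\alpha_i(\kappa_x)\le1$. So $\cC_1$ is the
sheaf of quadratic differentials with simple poles at the points where $\kappa_x\ne h$,
and the monodromy on $\fg$ is trivial at the other points. Since $\deg\cC_1=-1$, there
are exactly three such poles.
\end{rem}

\subsection{Varying the exponents}

\begin{prop}\label{prop:family}
There is a family of opers on $\cS$, parametrized by $\lambda\in\ft$, with matrices
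\[
A(t,\lambda)=N+\lambda+t\,B(t,\lambda),
\]
having the following properties.
\begin{itemize}
\item[(i)] $B$ is a split-rational, $\fb$-valued polynomial in $\lambda$, $t$ and
$(1-t)^{-1}$. Its $\fg_m$-component has degree at most $m+1$ in $\lambda$.
\item[(ii)] Every member has type $\kappa_1$ at $1$ and type $\kappa_\infty$ at $\infty$.
\item[(iii)] $A(t,0)$ is the oper of Lemma \ref{lem:oper}.
\end{itemize}
\end{prop}
\begin{proof}
Start from $A=N+\lambda$ and the germs $A_x=N+\kappa_x$, for $x=1,\infty$. Suppose that
$A$ and $A_x$ agree below $m$, and let $\delta_x$ be the difference of $A_x$ from $A$.
Since $H^1(\cC_m)=0$, there is a section $\delta$ on $\cS$ which lies in $\cC_m$ at
$0$, and such that $\delta-\delta_x$ lies in $\cC_m$ at $x=1,\infty$. Add a
$\fg_m$-valued lift of $\delta$ to $A$, and add a lift of $\delta-\delta_x$ in
$\fb_{\kappa_x}\cap\fg_m$ to $A_x$. The opers now agree below $m+1$, and after finitely
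many steps they coincide.

The sheaves $\cC_m$ are split-rational, and the choices can be made linearly in the
$\delta_x$. The gauge transformations used to compute the differences are products of
$\exp X$, with $X\in\fg_j$ of degree at most $j$ in $\lambda$. These preserve the
degree bound. This proves (i) and (ii).

For (iii), we show that two opers of types $\kappa_0,\kappa_1,\kappa_\infty$ are equal.
Suppose they agree below $m$. At a puncture, choose matrices $A,A'$ for them in
$N+\kappa+\fb_\kappa$. If $A\equiv A'$ modulo $\fg_{\ge j}$ with $j<m$, then the
$\fg_j$-component of $A-A'$ is $[N,X]$, where $X\in\fn_\kappa$ by Lemma
\ref{lem:oper}(i). The gauge transformation $\exp(\pm X)$ preserves
$N+\kappa+\fb_\kappa$. Indeed, $[N,X]$ and $z\,dX/dz-[\kappa,X]$ lie in $\fb_\kappa$,
and $[\fn_\kappa,\fb_\kappa]\subset\fb_\kappa$. So we can arrange that $A\equiv A'$
modulo $\fg_{\ge m}$. The difference is then a global section of $\cC_m$, hence zero.
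\end{proof}

\begin{lem}\label{lem:stable}
Let $\mathcal W$ be a nonzero proper flat subbundle of the adjoint connection of
$A(t,\lambda)$, and let $\mathcal W_0\subset\fg$ be its limit at $t=0$. Then the trace
of $N+\lambda$ on $\mathcal W_0$ is a negative rational number.
\end{lem}
\begin{proof}
Extend the pullback of the connection to $C$, using the frame of $A$ above $0$ and the
frames \eqref{e:canon} above $1$ and $\infty$. The Borel reduction filters this
extension, and the graded Higgs bundle is $(E,\theta)$ for every $\lambda$. The local
system $\fg$ remains irreducible on $C$, so $(E,\theta)$ is stable of degree zero
\cite{Si}. The saturated extension of $\mathcal W$ has the degree of its associated
graded, which is a $\theta$-invariant subsheaf of $E$. This degree is therefore
negative. The residues above $1$ and $\infty$ are nilpotent, so by the residue formula
the degree equals $|\Delta|\,\tr(N+\lambda\,|\,\mathcal W_0)$.
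\end{proof}

\section{Gamma products from monodromy}

\subsection{The monodromy of the family}
If no root takes a nonzero integer value at $\lambda$, there is a Frobenius solution
\[
Y_\lambda=P(t,\lambda)\,t^{N+\lambda},\qquad P(0,\lambda)=1.
\]
Let $\rho^{dR}_\lambda$ be its monodromy. For regular $\lambda$, let
$n_\lambda\in\exp\fg_{<0}$ be the unique element with
$\Ad(n_\lambda)\lambda=N+\lambda$. The solution
$Y'_\lambda=Y_\lambda n_\lambda=P\,n_\lambda\,t^\lambda$ has monodromy $\rho'_\lambda$,
which is meromorphic in $\lambda\in\ft$ and satisfies
$\rho'_\lambda(\gamma_0)=e^{2\pi i\lambda}$. By Proposition \ref{prop:family}(ii),
these representations send $\gamma_1$ into $C_1$ and $\gamma_\infty$ into $C_\infty$.
We put $\Lambda=2\pi i\lambda$, and use the given $\QQ$-structure on $\ft$ for
$\Lambda$.

\begin{lem}\label{lem:formal}
There are a representation $\rho^{for}:\pi_1\to G(\QQ[[\Lambda]])$ and series
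$\xi_j(\Lambda)\in\CC[[\Lambda]]$, with $\xi_j(0)=\xi_j$, such that
\[
\rho^{for}=\Ad\Big(\exp\big(\textstyle\sum_j\xi_j(\Lambda)\nabla I_j(N+\Lambda)\big)
\,(2\pi i)^h\Big)\rho^{dR}_\lambda .
\]
\end{lem}
\begin{proof}
We have $\rho_0=\Ad(g)\rho_0^{dR}$ for a unique $g\in G(\CC)$. Comparing the values on
$\gamma_0$ gives $g=u\,(2\pi i)^h$ with $u\in\exp\fz_\CC$. The limiting Hodge
filtration is $\fg_{\ge\bullet}$ in the frame $Y_0$. It is therefore
$u\,\fg_{\ge\bullet}$ in the rational frame $Y_0g^{-1}$, and so $u=\exp\sum\xi_jX_j$.

The multiplication map $C_1\times C_\infty\to G$ is smooth at $\rho_0$, because $\fg$
has no invariants. Hence $\rho_0$ has a deformation $\rho^{for}$ over $\QQ[[\Lambda]]$,
with values in $C_1,C_\infty$ on $\gamma_1,\gamma_\infty$, such that
$\rho^{for}(\gamma_0)=\exp(N+\Lambda)$. By \eqref{e:dim} the fibers of this map have
dimension $r$. The centralizer of $N+\Lambda$ is smooth of relative dimension $r$ and
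acts freely on the fiber. So any two such deformations over $\CC[[\Lambda]]$ are
conjugate under this centralizer. After lifting $u$ to the centralizer, we may apply
this to $\Ad((2\pi i)^h)\rho_\lambda^{dR}$. The logarithm of the conjugating element is
a combination of the $\nabla I_j(N+\Lambda)$.
\end{proof}

\begin{lem}\label{lem:alg}
There are an integer $M\ge1$, a representation $\rho^{alg}:\pi_1\to G(\QQ(\sT))$, and a
meromorphic map $\Phi:\ft\to\sT$ such that
\begin{equation}\label{e:Phi}
\rho'_\lambda=\Ad(\Phi(\lambda))\,\rho^{alg}(q),\qquad q=\exp(2\pi i\lambda/M).
\end{equation}
The map $\Phi$ is holomorphic outside the preimage of a divisor $\cD\subset\sT$ defined
over $\QQ$.
\end{lem}
\begin{proof}
The variety $C_1\times C_\infty$ is irreducible of dimension $\dim G+r$, and $G$ acts
on it generically freely. Its invariant field thus has transcendence degree $r$. The
$r$ basic class functions of $\rho(\gamma_0)$ are algebraically independent on it,
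since they take all values in our family. So every invariant $F\in\QQ[G\times G]^G$ is
algebraic over them on $C_1\times C_\infty$.

It follows that $F(\rho'_\lambda)$ is algebraic over the rational functions of
$e^{2\pi i\lambda}$. It is also entire, as one sees by computing the monodromy in the
frame normalized at a base point. Its translates under $X_*$ are roots of one
polynomial, so there are finitely many of them. The ring of invariants is finitely
generated, so some $MX_*$ fixes all the $F(\rho'_\lambda)$. Each is then a holomorphic
algebraic function of $q\in\sT$, hence a regular function. By Lemma \ref{lem:formal},
its Taylor series at $q=1$ is rational. So it lies in $\QQ[\sT]$.

Now work over $\QQ(\sT)$. The representations having these invariants form a single
free $G$-orbit, because irreducibility on $\fg$ is an open condition and holds at
$q=1$. Those with $\rho(\gamma_0)=q^M$ form a $\sT$-torsor. The Galois group permutes
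the simple roots, which are a basis of $X^*$. So this torsor is trivial by Hilbert's
Theorem 90, and we obtain $\rho^{alg}$.

Choose $\cD$ so that outside it $q^M$ has centralizer $\sT$, and $\rho^{alg}$ is
regular and irreducible on $\fg$. There \eqref{e:Phi} defines a unique holomorphic
$\Phi$. By irreducibility, for each root $\beta$ some $\rho^{alg}(\gamma)$ has a
nonzero matrix entry from $\ft$ to $\fg_\beta$. For such an entry,
\begin{equation}\label{e:ratio}
\beta(\Phi(\lambda))=\frac{\text{entry of }\rho'_\lambda(\gamma)}
{\text{entry of }\rho^{alg}(q)(\gamma)} .
\end{equation}
Hence $\Phi$ is meromorphic.
\end{proof}

\subsection{The divisor of $\Phi$}
The order of $\Phi$ along a hypersurface is an element of $X_*$. We now characterize it
in terms of $\rho^{alg}$ alone.

Let $\eta\in X_*$ take distinct values on the distinct weights of $\fg$. It defines a
decreasing filtration $\bigoplus_{\beta(\eta)\ge a}\fg_\beta$. The \emph{degree} of a
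filtered space is $\sum a\dim\gr^a$; thus $\fg$ has degree zero. Let $D$ be a geometric
component of $\cD$, and let $q_0\in D(\CC)$ be generic over $\bar\QQ$. Choose
$v\in X_*$ so that the arc $q_0\cdot v(1+\e)$ is transversal to $D$. Along this arc,
$\rho^{alg}$ acts on $\fg((\e))$.

Call $\nu\in X_*$ \emph{$\eta$-stable} if there is a $\pi_1$-invariant lattice
$L\subset\fg((\e))$ such that
\[
\gr L=\bigoplus_\beta\e^{-\beta(\nu)}\fg_\beta[[\e]],
\]
and such that every nonzero proper invariant subspace of $L/\e L$ has negative degree
for the induced filtration. This condition is purely algebraic, so it is compatible
with the action of $\mathrm{Aut}(\CC)$ on $(D,q_0,v,\eta,\nu)$.

\begin{lem}\label{lem:order}
(i) At most one $\nu$ is $\eta$-stable.

(ii) Let $\lambda_0$ lie over $q_0$. Suppose that $\chi(\lambda_0)\chi(\eta)>0$ for
every nonzero $\chi\in X^*$ with $\chi(\lambda_0)\in\QQ$. Then the order of $\Phi$ at
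$\lambda_0$ along the preimage of $D$ is $\eta$-stable.
\end{lem}
\begin{proof}
(i) This is the usual separatedness argument for stable objects (cf.\ \cite{La}). Given
two such lattices, choose $j$ so that $\e^jL\subset L'$ and $\e^jL\not\subset\e L'$. We
get a nonzero filtered equivariant map $L/\e L\to L'/\e L'$. If it were not bijective,
its image would have positive degree as a quotient and negative degree as a subspace.
This is impossible, since the second degree is at least the first. So $L'=\e^jL$. The
weight zero part of $\gr L$ shows that $j=0$.

(ii) By hypothesis no root vanishes at $\lambda_0$. A character which is rational at
$\lambda_0$ is constant on $D$, so these characters form a group of rank at most one.
Thus at most one root $\alpha$ has $\alpha(\lambda_0)=j\in\ZZ_{>0}$, and this root has
$\alpha(\eta)>0$. Let $e_\alpha$ be a root vector. For $\lambda$ near $\lambda_0$, the
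usual normal form at a regular singularity reduces $A$ to
$\lambda+c(\lambda)t^je_\alpha$, with $c$ holomorphic. (Take $c=0$ if there is no such
root.) The gauge transformation $\tilde P(t,\lambda)$ is holomorphic in both variables,
and $\tilde P(0,\lambda)=n_\lambda$. The solution
\[
\tilde Y_\lambda=\tilde P\,t^\lambda
\exp\Big(c\,\frac{t^{j-\alpha(\lambda)}-1}{j-\alpha(\lambda)}\,e_\alpha\Big)
=Y'_\lambda\,u_\alpha,\qquad
u_\alpha=\exp\Big(\frac{-c\,e_\alpha}{j-\alpha(\lambda)}\Big),
\]
is holomorphic in $\lambda$, and so is its monodromy.

Lift the arc through $\lambda_0$. By \eqref{e:Phi}, the lattice
$L=\Phi^{-1}u_\alpha\,\fg[[\e]]$ is invariant under $\rho^{alg}$. Since
$\alpha(\eta)>0$, the element $u_\alpha$ preserves the filtration and acts trivially on
its graded pieces. So $\gr L$ has the required form, with $\nu$ the order of $\Phi$.
Moreover $L/\e L$ is $\fg$ with its $\eta$-filtration, and $\pi_1$ acts on it by the
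monodromy of $\tilde Y_{\lambda_0}$.

Let $W\subset\fg$ be a nonzero proper invariant subspace. It is stable under the
semisimple part $e^{2\pi i\lambda_0}$ and the unipotent part $e^{2\pi ice_\alpha}$ of
the monodromy at $0$. The corresponding flat subbundle is therefore
$\tilde P\,t^{\lambda_0}W$. Two weights in the same eigenspace of
$e^{2\pi i\lambda_0}$ differ by a character which is integral at $\lambda_0$. By
hypothesis, $\lambda_0$ and $\eta$ order these weights in the same way. Hence
$\lim_{t\to0}t^{\lambda_0}W=\gr W$. Let $\chi$ be the sum of the weights of $\gr W$.
Lemma \ref{lem:stable} says that $\chi(\lambda_0)$ is a negative rational number. So
$\deg W=\chi(\eta)<0$.
\end{proof}

Suppose first that $D$ is not a torsion translate of a subtorus. Then the hypothesis of
(ii) is empty, so $\Phi$ has the same order $\nu(D)$ along every branch over $D$. We
have $\nu(\sigma D)=\sigma\nu(D)$ for $\sigma\in\mathrm{Aut}(\CC)$. The torus $\sT$ is
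a product of Weil restrictions of $\mathbb G_m$, and has trivial Picard group over
every field. So there is an element of $\sT(\QQ(\sT))$ with divisor $\sum\nu(D)D$,
summed over these $D$. Conjugating $\rho^{alg}$ by it, \emph{we may and do assume that
all these $\nu(D)$ vanish.}

Now let $D=\{\mu(q)=e^{2\pi ia}\}$, with $\mu\in X^*$ primitive and
$a\in\QQ\cap(0,1]$. For $j\ge0$, the hyperplane $\mu(\lambda)/M=a+j$ contains a point
over $q_0$. At this point the hypothesis of (ii) holds for every $\eta$ with
$\mu(\eta)>0$. So $\Phi$ has the same order $\nu(\mu,a)$ along all these hyperplanes,
and
\begin{equation}\label{e:Galois}
\nu(\sigma\mu,a^\sigma)=\sigma\,\nu(\mu,a),\qquad\text{where }\
e^{2\pi ia^\sigma}=\sigma(e^{2\pi ia}).
\end{equation}
We put $\nu(\mu,a)=0$ if $D\not\subset\cD$. Both signs of $\mu$ are allowed, so we have
accounted for every component of the divisor of $\Phi$ except hyperplanes through the
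origin.

\begin{prop}\label{prop:gamma}
We have
\begin{equation}\label{e:gamma}
\Phi(\lambda)=e^{\Xi_0+\Xi_1\lambda}\;\prod_\mu\mu(\lambda)^{\nu_\mu}\;
\prod_{(\mu,a)}\Gamma\Big(a-\frac{\mu(\lambda)}M\Big)^{-\nu(\mu,a)},
\end{equation}
where both products are finite, $\nu_\mu\in X_*$, $\Xi_0\in\ft_\CC$ and
$\Xi_1\in\mathrm{End}(\ft_\CC)$. Moreover
\begin{equation}\label{e:balance}
\sum_{(\mu,a)}\nu(\mu,a)\otimes\mu=0,\qquad \frac{\tr\,\Xi_1}{2\pi i}\in R_1(\QQ).
\end{equation}
\end{prop}
\begin{proof}
Comparing divisors gives \eqref{e:gamma} with an entire function $\Xi(\lambda)$ in the
exponent. Restrict to a line $\lambda=sv$, with $v\in X_*$ outside a suitable proper
Zariski closed set. The denominators in \eqref{e:ratio} become nonzero rational
functions of $e^{2\pi is/M}$. Their zeros and poles, the poles of the Gamma factors,
and the points excluded in Lemma \ref{lem:growth} all lie in finitely many progressions
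$s_0+M\ZZ$. There are arbitrarily large circles $|s|=R$ at a fixed distance from these
points. On them, \eqref{e:ratio}, Lemma \ref{lem:growth} and Stirling's formula give
\[
\mathrm{Re}\,\beta(\Xi(sv))\le CR\log R
\]
for every root $\beta$. By the Borel--Carath\'eodory theorem, $\Xi(sv)$ is affine in
$s$. These $v$ are Zariski dense, so $\Xi$ is affine.

On the ray $\arg s=\pi/4$, Lemma \ref{lem:growth} applied to $\beta$ and $-\beta$ gives
$\log|\beta(\Phi(sv))|=O(|s|)$. By Stirling's formula, the Gamma factors contribute
\[
M^{-1}\,\mathrm{Re}(s)\log|s|\sum\beta(\nu(\mu,a))\,\mu(v)+O(|s|).
\]
This proves the first part of \eqref{e:balance}.

For the second part, let $v\in X_*$ be arbitrary. Choose $\lambda\in X_*\otimes\QQ$
with $q\notin\cD$, and put $\lambda'=\lambda+Mv$. By \eqref{e:Phi},
\[
g=Y'_{\lambda'}\,\Phi(\lambda')\Phi(\lambda)^{-1}\,(Y'_\lambda)^{-1}
\]
is single-valued of moderate growth. So it is an algebraic isomorphism between two
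split-rational connections. It is unique by irreducibility, hence split-rational. The
series $P\,n_\lambda$ is also split-rational, for both $\lambda$ and $\lambda'$.
Therefore $\Phi(\lambda')\Phi(\lambda)^{-1}$ is a split-rational point of $\sT$. The
same is true of the ratio of the two products in \eqref{e:gamma}, and so of
$e^{M\Xi_1v}$. In a basis of $X_*$, the entries of $M\Xi_1$ are thus logarithms of
nonzero rational numbers.
\end{proof}

\subsection{Computing the extension classes}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Take $v\in\ft(\QQ)$ outside a suitable proper Zariski closed set, and restrict to the
line $\Lambda=\e v$. We have $n_\Lambda=(2\pi i)^hn_\lambda(2\pi i)^{-h}$. So Lemma
\ref{lem:formal} and \eqref{e:Phi} show that $\Ad(n_\Lambda^{-1})\rho^{for}$ is
obtained from $\rho^{alg}(e^{\e v/M})$ by conjugating with
\[
\exp\Big(\sum_j\xi_j(\e v)\,\e^{m_j}\,\nabla I_j(v)\Big)\,(2\pi i)^h\,
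\Phi\Big(\frac{\e v}{2\pi i}\Big).
\]
Both representations are defined over $\QQ((\e))$, and the conjugating element is
unique. So it lies in $\sT(\QQ((\e)))$, and its logarithmic derivative has coefficients
in $\ft(\QQ)$.

Let $\phi_m(v)$ be the coefficient of $s^m$ in $\log\Phi(sv)$, for $m\ge1$. The vectors
$\nabla I_j(v)$ form a basis of $\ft(\QQ)$. Taking the $j$-th coordinate of the
coefficient of $\e^{m_j}$, we find
\begin{equation}\label{e:xi}
\xi_j\equiv-(2\pi i)^{-m_j}\cdot\big(j\text{-th coordinate of }\phi_{m_j}(v)\big)\pmod\QQ .
\end{equation}

Let $Q$ be a common denominator of the $a$ that occur, and let $\omega$ run over the
$Q$-th roots of unity. For $m\ge2$, the Hurwitz zeta function satisfies
$\zeta(m,a)=Q^{m-1}\sum_\omega\omega^{-Qa}\Li_m(\omega)$. So \eqref{e:gamma} gives
\[
\phi_m(v)=-\frac{1}{mM^m}\sum_{(\mu,a)}\nu(\mu,a)\,\mu(v)^m\,\zeta(m,a)
=-\frac{Q^{m-1}}{mM^m}\sum_\omega b_\omega\Li_m(\omega),
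\]
where
\[
b_\omega=\sum_{(\mu,a)}\nu(\mu,a)\,\mu(v)^m\,\omega^{-Qa}.
\]
Since $\sigma(\omega^{Qa})=\omega^{Qa^\sigma}$, equation \eqref{e:Galois} shows that
$b_\omega\in\ft(\QQ)$. If $\sigma$ fixes $k$, then it fixes all $\nu(\mu,a)$ and
$\mu(v)$, so that $b_{\sigma\omega}=\sigma b_\omega=b_\omega$. By \eqref{e:cyc} and
\eqref{e:xi}, we get $\xi_j\in R_{m_j}(k)$ for $j\ge2$.

For $j=1$, the coefficient of $\e$ shows that $\xi_1v+\phi_1(v)/2\pi i\in\ft(\QQ)$.
Here $\phi_1$ is linear, and the admissible $v$ span $\ft(\QQ)$. Taking traces gives
$r\xi_1\equiv-\tr\,\phi_1/2\pi i$ modulo $\QQ$. The digamma function satisfies
\[
\psi(a)=\psi(1)-\log Q+\sum_{\omega\ne1}\omega^{-Qa}\log(1-\omega).
\]
The terms independent of $a$ cancel by \eqref{e:balance}, and we are left with
\[
\tr\,\phi_1=\tr\,\Xi_1+\frac1M\sum_{\omega\ne1}b'_\omega\log(1-\omega),\qquad
b'_\omega=\sum_{(\mu,a)}\langle\mu,\nu(\mu,a)\rangle\,\omega^{-Qa}.
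\]
As before, $b'_\omega$ is rational. It is constant on Galois orbits over $\QQ$, because
the pairings are integers. The sum of $\log(1-\omega)$ over such an orbit is the
logarithm of a positive integer. Together with \eqref{e:balance}, this gives
$\xi_1\in R_1(\QQ)$.
\end{proof}

\appendix
\section{A growth estimate}

Let $v\in X_*$ be regular. Let $\delta$ run over the differences of eigenvalues of
$\ad\,v$ on $\fg$; these are integers. Below, $C$ denotes constants independent of $s$.

\begin{lem}\label{lem:growth}
Fix $\gamma\in\pi_1$, and let $|s|$ be large. The matrix entries of
$\rho'_{sv}(\gamma)$ on $\fg$ are at most $e^{C|s|\log|s|}$ when $s$ stays at a fixed
distance from the points $j/\delta$ ($j\in\ZZ$, $\delta\ne0$). They are at most
$e^{C|s|}$ on the ray $\arg s=\pi/4$.
\end{lem}
\begin{proof}
Conjugate by $s^{-h}$, which costs only a power of $|s|$. By Proposition
\ref{prop:family}(i), the matrix becomes $s(N+v)+\sum_{j\ge1}A_jt^j$, with
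$\|A_j\|\le C|s|2^j$. It is $O(|s|)$ on compact subsets of $\cS$. By Gronwall's
inequality, transport along a fixed loop based at $t=\frac14$ is bounded by $e^{C|s|}$.
The same bound holds for $n_{sv}^{\pm1}$ and $4^{\pm sv}$. Since $P$ preserves the
Killing form, it remains to bound $P(\frac14)$.

In $\mathrm{End}(\fg)$, the coefficients of $P=\sum P_jt^j$ satisfy
\[
\big(j-s\,\ad(N+v)\big)P_j=\sum_{i=1}^jA_iP_{j-i}.
\]
The operator $\ad(N+v)$ on $\mathrm{End}(\fg)$ is semisimple, with eigenvalues
$\delta$. Put $\e_j=\max_\delta|j-s\delta|^{-1}$ and
$S_j=\sum_{i\le j}2^{-i}\|P_i\|$. Then $S_j\le(1+C|s|\e_j)S_{j-1}$, and so
\[
\|P(\tfrac14)\|\le C\sum_{j\ge0}2^{-j}\prod_{i=1}^j(1+C|s|\e_i).
\]
On the ray we have $\e_i\le\sqrt2/i$ for all $i$, and
\[
\sum_j2^{-j}\prod_{i\le j}\Big(1+\frac{C|s|}i\Big)=2^{C|s|+1}.
\]
In the other case $\e_i$ is bounded, and $\e_i\le2/i$ as soon as
$i\ge2|s|\max|\delta|$. The $O(|s|)$ earlier factors contribute at most
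$e^{C|s|\log|s|}$.
\end{proof}

\end{document}
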